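\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\title{Independent couplings of finitely forcible limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random permutation is a pair of independent random linear orders. Graham's question on quasirandom permutations therefore asks whether the independence of two particular structures on a common vertex set can be forced by finitely many densities. We answer this question for all structures with relations of arity at most two. If each of any number of limits is forced by densities of $k$-vertex structures, $k\ge 6$, then their independent coupling is forced by densities of $(k+1)$-vertex structures, and $k+1$ is best possible. In higher arities, independent couplings preserve finite forcibility when all hidden randomness sits on the vertices. Without this assumption the statement fails already in arity three.
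\end{abstract}

\section{Introduction}

A large combinatorial structure is called \emph{quasirandom} if each small structure appears in it with about the same density as in a random one. In many settings it is enough to check finitely many of these densities. This holds for graphs~\cite{CGW}, tournaments~\cite{CGt}, hypergraphs~\cite{CGh} and words~\cite{HKP}, among others. Graham (see~\cite{Coo}) asked whether it holds for permutations. Kr\'al' and Pikhurko~\cite{KP} proved that the permutations of order four suffice, and results of this kind were obtained in statistics by Hoeffding~\cite{Hoe} and Yanagimoto~\cite{Yan}. Kure\v cka~\cite{Kur} showed, by perturbing the uniform permuton, that at least four permutations are needed, and Crudele, Dukes and Noel~\cite{CDN} found six that are enough.

More generally, a limit object is \emph{finitely forcible} if finitely many densities determine it. Examples include step graphons~\cite{LSos}, many other graphons~\cite{LS} and permutons~\cite{GGKK}. In fact, every graphon is a part of a finitely forcible one~\cite{CKM}. Lov\'asz and Szegedy~\cite{LS} began the study of operations that preserve finite forcibility and of conditions that are necessary for it.

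We study the operation behind Graham's question. A permutation is a pair of linear orders on one set. The random linear order is trivially finitely forcible, and the random permutation consists of two independent copies of it. Similarly, a random word is a linear order with an independent colouring, and a random ordered graph is a linear order with an independent graph. Coregliano and Razborov~\cite{CRn} call this operation the \emph{independent coupling} and study limits for which it is the only possible coupling. Two linear orders are far from this case, since every permuton is a coupling of them. We ask whether the independent coupling of \emph{arbitrary} finitely forcible limits is finitely forcible.

Some definitions are needed to state the answer. A \emph{structure} consists of a set of vertices and a fixed finite list of relations, which hold only on tuples of distinct vertices. It is \emph{binary} if all the relations have arity at most two. Graphs, tournaments, posets, words, permutations and their coloured versions are binary. A \emph{limit} is a random structure $X$ on $\N$, considered up to its distribution, that is \emph{exchangeable} (its distribution is invariant under permutations of $\N$) and \emph{dissociated} (its restrictions to disjoint sets are independent). Limits correspond to convergent sequences of finite structures: the distribution of the restriction $X[k]$ of $X$ to $[k]=\{1,\dots,k\}$ records the limit densities of the $k$-vertex structures~\cite{CRs}. A limit $X$ is \emph{$k$-forcible} if no other limit has the same distribution on $[k]$, and it is \emph{finitely forcible} if it is $k$-forcible for some $k$.

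A \emph{coupling} of limits $X_1,\dots,X_d$ is a limit whose relations are divided into $d$ layers, the $i$-th layer being distributed as $X_i$. The \emph{independent coupling} $X_1\otimes\dots\otimes X_d$ is the one with independent layers. Note that all the layers are retained, unlike in the tensor product of graphons. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge6$. If $X_1,\dots,X_d$ are $k$-forcible binary limits, then $X_1\otimes\dots\otimes X_d$ is $(k+1)$-forcible. For every $k\ge3$, there are two $k$-forcible binary limits whose independent coupling is not $k$-forcible.
\end{theorem}

The bound depends neither on $d$ nor on the number of relations, and nothing is assumed about the shape of the limits. For example, every finitely forcible graphon stays finitely forcible when its vertices are ordered at random. For $k<6$ the theorem gives the bound seven, so it answers Graham's question but does not recover the optimal order four in that special case.

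We also determine what happens in higher arities. Call a limit \emph{simple} if it can be sampled by giving independent labels to the vertices and then deciding the relations on each set of vertices independently, with probabilities that depend only on the labels in the set. Every binary limit is simple. So are random hypergraphs, hypergraph block models, random cyclic orders and order types of random point sets.

\begin{theorem}\label{thm:simple}
The independent coupling of finitely many finitely forcible simple limits, of any arities, is finitely forcible.
\end{theorem}

A general ternary limit may also carry hidden labels on pairs of vertices, and this changes the answer.

\begin{theorem}\label{thm:ternary}
There is a finitely forcible limit $X$ with relations of arity at most three such that $X\otimes Y$ is not finitely forcible, where $Y$ is either the random linear order or the uniformly random $2$-colouring of the vertices.
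\end{theorem}

Section~\ref{sec:prelim} collects the tools that we use. In Section~\ref{sec:perturb}, we perturb the distribution of the labels and obtain a necessary condition for finite forcibility. In Section~\ref{sec:couplings}, we show that under this condition independence can be tested on boundedly many vertices, and we deduce Theorems~\ref{thm:main} and~\ref{thm:simple}. The same argument gives a Hoeffding-type criterion for structures of bounded VC-dimension. Theorem~\ref{thm:ternary} is proved in Section~\ref{sec:ternary}.

\section{Preliminaries}\label{sec:prelim}

An \emph{array} is a family of random variables with values in a Polish space, indexed by the tuples of distinct vertices of some bounded length. Exchangeable and dissociated arrays are defined as above. We use two consequences of the Aldous--Hoover theorem, see~\cite[Chapter~7]{Kal}.
\begin{itemize}
\item Every exchangeable array is a mixture of dissociated ones, and a dissociated one is not a non-trivial mixture of exchangeable arrays.
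\item A dissociated exchangeable array indexed by vertices and pairs can be sampled from i.i.d.\ vertex labels. The entry of a vertex is a function of its label. Given the labels, the entries on different unordered pairs are independent, with distributions that depend only on the two labels.
\end{itemize}

Let $r\ge2$ be a bound on the arities. For $2\le s\le r$, the \emph{type} of an $s$-tuple records which relations of arity $s$ hold on its orderings. The type of a pair also records the unary relations on its two vertices. A \emph{representation} $(\Omega,\mu,W)$ of a limit $X$ consists of a standard probability space $(\Omega,\mu)$ and a measurable function $W_t:\Omega^s\to[0,1]$ for each type $t$ of $s$-tuples, such that $X$ can be sampled as follows. The vertices receive independent labels $x_v$ with distribution $\mu$, which determine the unary relations. Then, independently for different underlying sets, a tuple $e$ receives the type $t$ with probability $W_t(x_e)$, where $x_e=(x_v)_{v\in e}$. Thus a limit is simple if and only if it has a representation, and every binary limit has one with $r=2$.

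A \emph{configuration} $H$ is a finite set of tuples with different underlying sets, together with a type $H(e)$ for each $e\in H$. We write $X\models H$ if every $e\in H$ has the type $H(e)$ in $X$. Then
\[
\Prob(X\models H)=t(H,W):=\int\prod_{e\in H}W_{H(e)}(x_e)\prod_v d\mu(x_v).
\]

Finally, we recall box norms. Fix an exchangeable array and $s\ge2$. An \emph{$s$-statistic} $\varphi$ assigns to each $s$-tuple $e$ the value $\varphi_e$ of a fixed bounded measurable function of the restriction of the array to $e$. Take $2s$ distinct vertices $v_i^0,v_i^1$, $i\in[s]$. The tuples $e^\omega=(v_1^{\omega_1},\dots,v_s^{\omega_s})$, $\omega\in\{0,1\}^s$, form an \emph{octahedron}. For $s$-statistics $\varphi^\omega$ and $\varphi$, we set
\[
\langle(\varphi^\omega)_\omega\rangle=\E\prod_\omega\varphi^\omega_{e^\omega}
\qquad\text{and}\qquad
\|\varphi\|^{2^s}=\langle\varphi,\dots,\varphi\rangle .
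\]
Let $\GG_e$ be the $\sigma$-algebra generated by the restrictions of the array to all finite sets that miss at least one vertex of $e$.

\begin{lemma}\label{lem:box}
Let $q=2^s$. The following holds for $s$-statistics.
\begin{itemize}
\item[(a)] $\langle\varphi,\dots,\varphi\rangle\ge0$ and $|\langle(\varphi^\omega)_\omega\rangle|\le\prod_\omega\|\varphi^\omega\|$.
\item[(b)] If $\|\varphi\|=0$, then $\E[\varphi_e\mid\GG_e]=0$.
\item[(c)] If $\|\varphi\|^q=\|\psi\|^q=\langle\varphi,\psi,\dots,\psi\rangle$, then $\|\varphi-\psi\|=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Restrict the statistics to $V_1\times\dots\times V_s$, where $V_i$ are disjoint sets of size $N\to\infty$. The expected $q$-th power of the usual box norm of the restriction of $\varphi$ tends to $\langle\varphi,\dots,\varphi\rangle$. So (a) follows from the Gowers--Cauchy--Schwarz inequality~\cite[Appendix~B]{GT} and H\"older's inequality. The box norm also bounds the correlation with any product of $[-1,1]$-valued functions that each omit a coordinate. Averaging over $e\in V_1\times\dots\times V_s$ with the other vertices fixed, we see that if $\|\varphi\|=0$, then $\varphi_e$ is orthogonal to every product of bounded functions of the restrictions that generate $\GG_e$. This gives (b).

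Part (c) is the uniform convexity of box norms, cf.~\cite{Hat}. Let $c=\|\psi\|$. Expanding and using (a), we get $\|\varphi+\psi\|^q+\|\varphi-\psi\|^q\le(2c)^q$, as half of the terms cancel. This settles the case $c=0$. If $c>0$, then $2c^q=\langle\varphi+\psi,\psi,\dots,\psi\rangle\le\|\varphi+\psi\|c^{q-1}$. Hence $\|\varphi+\psi\|\ge2c$, and $\|\varphi-\psi\|=0$.
\end{proof}

\section{Perturbing the distribution of labels}\label{sec:perturb}

In this section, we derive a property shared by all finitely forcible simple limits. As in~\cite{Kur}, we look for perturbations that preserve the prescribed densities. Such a perturbation may give the same limit again, as happens for the linear order, and the main point is to deal with this possibility.

Fix a representation $(\Omega,\mu,W)$. Following~\cite{LS}, call $z\in\Omega^{s-1}$ \emph{typical} if the tuple of functions $(W_t(\cdot,z))_t$ lies in the support of its distribution, with respect to the $L^1$-norm. Almost every $z$ is typical since $L^1(\mu)$ is separable. A \emph{section} is a function $W_t(\cdot,z)$ with $z$ typical. Let $\LL^n_W$ be the linear span of the products of $n$ sections. For a fixed $z$ the sections sum to one, so these spaces contain the constants and increase with $n$. We say that the representation is \emph{$n$-spanning} if every bounded function orthogonal to $\LL^n_W$ is orthogonal to $\LL^a_W$ for all $a$.

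Define
\[
K_W(x,x')=\sum_t\int W_t(x,z)W_t(x',z)\,dz,
\]
where $t$ ranges over the types of tuples of all lengths $2\le s\le r$ and $dz$ stands for $\mu^{s-1}$. For every bounded $f$, we have
\begin{equation}\label{eq:square}
\iint f(x)f(x')K_W(x,x')^a\,d\mu\,d\mu=\sum_{t_1,\dots,t_a}\int\Big(\int f(x)\prod_{i\in[a]}W_{t_i}(x,z_i)\,d\mu(x)\Big)^2dz_1\cdots dz_a .
\end{equation}
The inner integral is $L^1$-continuous in the functions $W_{t_i}(\cdot,z_i)$. If it vanishes for almost all $z_1,\dots,z_a$, it therefore vanishes for all typical ones. Hence \eqref{eq:square} is zero if and only if $f$ is orthogonal to $\LL^a_W$.

An \emph{$a$-book} with \emph{spine} $u,u'$ is a configuration with $2a$ tuples $(u,p_i)$ and $(u',p_i)$, $i\in[a]$. Here the \emph{pages} $p_i$ are disjoint non-empty tuples, and the two tuples with the same page have the same type. Note that $\iint K_W^a$ is the sum of $t(H,W)$ over $a$-books $H$, one for each choice of the $a$ types.

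\begin{lemma}\label{lem:spanning}
Let $k\ge3$ and $n=\sum_{s=2}^r\binom{k-1}{s-1}$. Every representation of a $k$-forcible limit is $n$-spanning. In particular, $n=k-1$ works for binary limits.
\end{lemma}

\begin{proof}
Let $f$ be bounded and orthogonal to $\LL^n_W$. For small $|\varepsilon|$, the measure $\mu_\varepsilon=(1+\varepsilon f)\mu$ is a probability measure, and $(\Omega,\mu_\varepsilon,W)$ represents a limit $X_\varepsilon$.

Consider the integral $t(H,W)$ with each variable integrated against either $\mu$ or $\mu_\varepsilon$. Suppose that a vertex $v$ lies in at most $n$ tuples of $H$. For almost all values of the other variables, the integrand belongs to $\LL^n_W$ as a function of $x_v$. So the measure of $x_v$ can be switched between $\mu$ and $\mu_\varepsilon$ without changing the integral.

In a configuration on $k$ vertices, this applies to every vertex. Thus $X_\varepsilon[k]$ is distributed as $X_0[k]$, and $X_\varepsilon=X_0$ by forcibility. Hence, for every $a$, the sum of $\Prob(X_\varepsilon\models H)$ over $a$-books $H$ does not depend on $\varepsilon$. Each vertex of a page lies in only two tuples and $n\ge2$, so its measure can be switched back to $\mu$. The sum is therefore equal to
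\[
\iint(1+\varepsilon f(x))(1+\varepsilon f(x'))K_W(x,x')^a\,d\mu\,d\mu .
\]
The coefficient of $\varepsilon^2$ must vanish, and so $f$ is orthogonal to $\LL_W^a$ by~\eqref{eq:square}.
\end{proof}

The reweighting in this proof is the one used by Douglas~\cite{Dou} to relate extreme measures to density in $L^1$. We next pass from one representation to two. For representations $(\Omega,\mu,U)$ and $(\Omega',\mu',V)$, call a signed measure $\rho$ on $\Omega\times\Omega'$ \emph{admissible} if the marginals of $|\rho|$ are at most constant multiples of $\mu$ and $\mu'$. We say that $\rho$ is \emph{$(a,b)$-null} if $\int f(x)g(y)\,d\rho=0$ for all $f\in\LL^a_U$ and $g\in\LL^b_V$.

\begin{lemma}\label{lem:two}
Let $U$ and $V$ be $n$-spanning. An admissible $(n,n)$-null signed measure is $(a,b)$-null for all $a$ and $b$. Moreover, the representation of the independent coupling by the functions $U_t(x_e)V_{t'}(y_e)$ on $(\Omega\times\Omega',\mu\times\mu')$ is $n$-spanning.
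\end{lemma}

\begin{proof}
Let $\rho$ be admissible and $(n,n)$-null. For $g\in\LL_V^n$, the projection of $g\rho$ to $\Omega$ has a bounded density orthogonal to $\LL^n_U$, and hence to $\LL^a_U$. So $\rho$ is $(a,n)$-null. Now take $f\in\LL^a_U$ and project $f\rho$ to $\Omega'$ to see that $\rho$ is $(a,b)$-null.

For the second part, the sections of the new representation are the products $U_t(x,z)V_{t'}(y,w)$, where the parameters $z$ and $w$ vary independently. So a bounded function $h$ is orthogonal to all products of $a$ sections if and only if $h\cdot(\mu\times\mu')$ is $(a,a)$-null. The first part now applies.
\end{proof}

\section{Locally independent couplings}\label{sec:couplings}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:simple}. Fix limits $X$ and $Y$ with representations $(\Omega,\mu,U)$ and $(\Omega',\mu',V)$, and a coupling $(X,Y)$. The coupling is \emph{$m$-independent} if $X[m]$ and $Y[m]$ are independent.

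We first attach labels to the coupling. Given $(X,Y)$, sample the labels $(x_v)$ from their conditional distribution given $X$ and, independently, the labels $(y_v)$ from their conditional distribution given $Y$. The array $(X,Y,x,y)$ is exchangeable, so it is a mixture of dissociated arrays. Its parts $(X,x)$, $(Y,y)$ and $(X,Y)$ are dissociated, so they have the same distributions in almost every component of the mixture. We replace the array by one such component. The pairs $(x_v,y_v)$ are then i.i.d., and their distribution $\nu$ has marginals $\mu$ and $\mu'$. For configurations $H$ and $H'$ on a common vertex set, let
\[
t_\nu(H,H')=\int\prod_{e\in H}U_{H(e)}(x_e)\prod_{e\in H'}V_{H'(e)}(y_e)\prod_v d\nu(x_v,y_v).
\]

Let $\mathbf 1^t_e$ indicate that $e$ has the type $t$ in $X$. The statistic $\mathbf 1_e^t-U_t(x_e)$ has zero box norm, by conditional independence given the labels $x_v$. Lemma~\ref{lem:box}(b) gives
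\begin{equation}\label{eq:replace}
\E[\mathbf 1^t_e\mid\GG_e]=U_t(x_e),
\end{equation}
and the same holds for $Y$. Suppose that, among the tuples of $H$ and $H'$ listed together, no underlying set is equal to or contained in another. Then we can replace the indicators one by one and obtain
\begin{equation}\label{eq:count}
\Prob(X\models H,\ Y\models H')=t_\nu(H,H').
\end{equation}

We write $I(a,b)$ for the statement that $\rho=\nu-\mu\times\mu'$ is $(a,b)$-null. It is used as follows. Suppose that $I(a,b)$ holds and that a vertex $v$ lies in at most $a$ tuples of $H$ and at most $b$ tuples of $H'$. Then the measure $\nu$ of $(x_v,y_v)$ in $t_\nu(H,H')$ can be replaced by $\mu\times\mu'$, because the factors that involve $v$ are sections for almost all values of the other variables. We call this \emph{splitting} the vertex $v$. Several vertices can be split one after another.

To verify $I(a,b)$, we use a kernel measure of dependence in the style of~\cite{Hoe,GBSS}. Let $\alpha_{a,b}$, $\beta_{a,b}$ and $\gamma_{a,b}$ be the integrals of $K_U(x,x')^aK_V(y,y')^b$ in which, respectively, both, one and none of the pairs $(x,y)$ and $(x',y')$ have the measure $\nu$, while the remaining pairs have the measure $\mu\times\mu'$. Then
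\[
\alpha_{a,b}-2\beta_{a,b}+\gamma_{a,b}=\iint K_U(x,x')^aK_V(y,y')^b\,d\rho\,d\rho .
\]
The right side expands into squares exactly as in~\eqref{eq:square}. Hence
\begin{equation}\label{eq:criterion}
\alpha_{a,b}=\beta_{a,b}=\gamma_{a,b}\quad\text{implies}\quad I(a,b).
\end{equation}

\begin{lemma}\label{lem:base}
If the coupling is $m$-independent and $m\ge(r-1)(a+b)+3$, then $I(a,b)$ holds.
\end{lemma}

\begin{proof}
Let $H$ be an $a$-book with spine $1,2$, and let $H'$ be a $b$-book with spine $1,2$ or $1,3$. Choose all their pages disjoint in $[m]\setminus[3]$. By~\eqref{eq:count} and $m$-independence, $t_\nu(H,H')=t(H,U)t(H',V)$. Summing over the types gives $\alpha_{a,b}=\gamma_{a,b}$ for the first spine and $\beta_{a,b}=\gamma_{a,b}$ for the second.
\end{proof}

Even when the labels are known, the two layers could be correlated on individual tuples. The next lemma excludes this.

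\begin{lemma}\label{lem:edges}
If the coupling is $m$-independent and $m\ge(r-1)2^r+3$, then \eqref{eq:count} holds for all configurations $H$ and $H'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}, $I(2^{r-1},2^{r-1})$ holds. Fix a type $t$ of $s$-tuples in $X$ and a type $t'$ of $s$-tuples in $Y$, and let $q=2^s$. Let $\varphi_e$ indicate that $e$ has both these types, and let $\psi_e=U_t(x_e)V_{t'}(y_e)$. Let $O$ and $O'$ be octahedra in which all tuples have the type $t$ and $t'$, respectively, and put $c=t(O,U)t(O',V)$.

We have $\|\varphi\|^q=c$ by $m$-independence, and $\|\psi\|^q=c$ by splitting all the vertices. Next consider $\langle\varphi,\psi,\dots,\psi\rangle$, and let $e$ be the tuple that carries $\varphi$. The labels of the $s$ vertices outside $e$ are independent of the restriction of the array to $e$, so these vertices can be split. After that, we may regard each of them as two vertices, one used by the factors $U_t$ and the other by the factors $V_{t'}$. By~\eqref{eq:replace}, each of these factors can be replaced by the corresponding indicator. We arrive at the probability that $X\models O$ and $Y\models O'$, where $O$ and $O'$ share just the vertices of $e$. They occupy $3s\le m$ vertices, so this probability is also $c$.

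Parts (c) and (b) of Lemma~\ref{lem:box} now give $\E[\varphi_e\mid\GG_e]=\psi_e$. Suppose that both $H$ and $H'$ prescribe a type for every subset of $[N]$ of size between $2$ and $r$. The left side of~\eqref{eq:count} is the expectation of a product of indicators $\varphi_e$. We replace them by the functions $\psi_e$, starting with the largest sets. At each step all the other factors are $\GG_e$-measurable, so \eqref{eq:count} follows. The general case is obtained by summing over the types that are not prescribed.
\end{proof}

We can now show that local independence implies independence. To get the optimal bound in the binary case, we let the two books overlap, so that a spine vertex of each is a page of the other.

\begin{lemma}\label{lem:local}
Let $U$ and $V$ be $n$-spanning and let the coupling be $m$-independent. Then $X$ and $Y$ are independent in each of the following cases:
\begin{itemize}
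\item[(a)] $m\ge(r-1)\max\{2n,2^r\}+3$;
\item[(b)] $r=2$, $n\ge5$ and $m\ge n+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:edges} applies in both cases. It is enough to prove $I(n,n)$. Indeed, Lemma~\ref{lem:two} then gives $I(a,b)$ for all $a$ and $b$. So every vertex can be split, and \eqref{eq:count} becomes $\Prob(X\models H,\ Y\models H')=t(H,U)t(H',V)$ for all $H$ and $H'$.

In case (a), $I(n,n)$ follows from Lemma~\ref{lem:base}. In case (b), we have $m\ge7$, so Lemma~\ref{lem:base} gives $I(2,2)$. By Lemma~\ref{lem:edges} and $m$-independence,
\begin{equation}\label{eq:product}
t_\nu(H,H')=t(H,U)\,t(H',V)
\end{equation}
for all configurations on the $n+2$ vertices $u,u',p_1,\dots,p_n$. We apply \eqref{eq:product} four times. Each time $H$ is the book with spine $u,u'$ and pages $p_1,\dots,p_n$, and we sum over the types in both books.

First let $H'$ have the pages $p_1,p_2$ and either the spine $u,u'$ or the spine $u,p_3$. Each $p_i$ lies in at most two pairs of each book, so it can be split. The two spines give $\alpha_{n,2}=\gamma_{n,2}$ and $\beta_{n,2}=\gamma_{n,2}$, respectively. Thus $I(n,2)$ holds by~\eqref{eq:criterion}, and $I(2,n)$ holds by symmetry.

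Next let $H'$ have the same spine and pages as $H$. Splitting the pages gives $\alpha_{n,n}=\gamma_{n,n}$.

Finally let $H'$ have the spine $u,p_1$ and the pages $u',p_2,\dots,p_n$. We can split $u'$ by $I(n,2)$, the vertex $p_1$ by $I(2,n)$, and $p_2,\dots,p_n$ by $I(2,2)$. Only $u$ keeps the measure $\nu$, so we get $\beta_{n,n}=\gamma_{n,n}$. By~\eqref{eq:criterion}, $I(n,n)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The independent coupling of simple limits is simple, so it is enough to consider two limits $X$ and $Y$. If $m$ is large, a limit that agrees with $X\otimes Y$ on $[m]$ is an $m$-independent coupling of $X$ and $Y$. It is equal to $X\otimes Y$ by Lemmas~\ref{lem:spanning} and~\ref{lem:local}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$, the case $d=1$ being trivial. Let $X=X_1\otimes\dots\otimes X_{d-1}$ and $Y=X_d$. Both limits are $(k+1)$-forcible, so a limit that agrees with $X\otimes Y$ on $[k+1]$ is a $(k+1)$-independent coupling of them. Both have $(k-1)$-spanning representations by Lemmas~\ref{lem:spanning} and~\ref{lem:two}. Lemma~\ref{lem:local}(b) with $n=k-1$ shows that the coupling is $X\otimes Y$.

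For the second part, let $Y$ be the random linear order, given by uniform labels $y_v\in[0,1]$. It is $3$-forcible. Let $X$ be the following coloured graph. Each vertex gets a uniform colour from $\{0,\dots,k-1\}$, and each vertex of colour $0$ also gets a uniform vector $\sigma\in\{-1,1\}^{k-1}$. Such a vertex is joined to all vertices of those colours $i\ge1$ for which $\sigma_i=1$, and there are no other edges. The distribution of $X[3]$ forces a limit to have this form for some distribution of $\sigma$. That distribution can be read off from $k$ vertices of different colours, so $X$ is $k$-forcible.

Let $\chi=\prod_i\sigma_i$ for vertices of colour $0$, and $\chi=0$ for the others. Let $g$ be the Legendre polynomial of degree $k$ on $[0,1]$, scaled so that $|g|\le1$. Couple the labels of $X$ and $Y$ with the density $1+\chi g(y)$. The value $\chi_v$ is determined by $X$, the value $g(y_v)$ is determined by $Y$, and the two are correlated. So the resulting coupling is not $X\otimes Y$.

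However, it is $k$-independent. If $F$ and $G$ are events determined by $X[k]$ and $Y[k]$, then
\[
\Prob(F\cap G)=\sum_{S\subseteq[k]}\E\Big[\mathbf 1_F\prod_{v\in S}\chi_v\Big]\;\E\Big[\mathbf 1_G\prod_{v\in S}g(y_v)\Big].
\]
For $S\neq\emptyset$, the first factor vanishes unless all vertices of $S$ can have colour $0$ while all the other colours are present, that is, unless $|S|=1$. For $S=\{v\}$, the second factor vanishes because $\Prob(G\mid y_v)$ is a polynomial of degree at most $k-1$. Only $S=\emptyset$ contributes, and so $X\otimes Y$ is not $k$-forcible.
\end{proof}

Lemma~\ref{lem:local} also applies to limits that are not finitely forcible. Say that a binary limit has \emph{VC-dimension at most $n$} if, almost surely, any $n+1$ sets of the form $\{v:(v,z)\text{ has type }t\}$ have an empty cell in their Venn diagram. For example, the random linear order has VC-dimension one.

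\begin{corollary}
Let $n\ge5$. A coupling of two binary limits of VC-dimension at most $n$ is independent if and only if it is $(n+2)$-independent.
\end{corollary}

\begin{proof}
We use the usual degree reduction for set systems of bounded VC-dimension, cf.~\cite{FP}. Let $W$ represent one of the limits. For all types $t_0,\dots,t_n$ and almost all $z_0,\dots,z_n$, some product $\prod_ih_i$ with $h_i\in\{W_{t_i}(\cdot,z_i),1-W_{t_i}(\cdot,z_i)\}$ vanishes almost everywhere. By continuity, this holds for all typical $z_0,\dots,z_n$. Expanding the product shows that $\LL_W^{n+1}=\LL^n_W$. Hence $\LL^a_W\subseteq\LL^n_W$ for all $a$, and Lemma~\ref{lem:local}(b) applies.
\end{proof}

\section{Hidden linear orders}\label{sec:ternary}

In this section, we prove Theorem~\ref{thm:ternary}. For every $D$, our limit contains a set of vertices with a hidden linear order. Each ordered pair of these vertices carries a random sequence, whose distribution depends on the order of the pair. The two possible distributions have the same moments up to degree $D$, so small samples reveal nothing about the order. Its presence is forced only by the fact that probabilities lie between zero and one.

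We begin by constructing the two distributions.

\begin{lemma}\label{lem:spikes}
Let $D\in\N$, let $\varepsilon>0$, and let $T\subseteq\R$ be finite. There are probability measures $\theta_\tau$, $\tau\in T$, such that $\theta_\tau$ is supported on exactly $D+1$ points of $[\tau,\infty)$, its mean is $\tau+\varepsilon$, and its moments of orders $2,\dots,D$ do not depend on $\tau$.
\end{lemma}

\begin{proof}
Let $h$ be large and let $c=\varepsilon/\sum_{i\in[D]}i$. Put a mass $q_i/h$ at $ih$ for each $i\in[D]$, and the remaining mass at $\tau$. We require the mean to be $\tau+\varepsilon$ and the $j$-th moment to be $ch^{j-1}\sum_ii^j$ for $2\le j\le D$. These conditions read
\[
\sum_iq_i\Big(i-\frac\tau h\Big)=c\sum_i i,
\qquad
\sum_iq_i\Big(i^j-\frac{\tau^j}{h^j}\Big)=c\sum_ii^j-\frac{\tau^j}{h^{j-1}} .
\]
As $h\to\infty$, this system tends to a non-singular Vandermonde system with the solution $q_i=c$. So for large $h$, all $D+1$ masses are positive for every $\tau\in T$.
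\end{proof}

For $Z\subseteq[0,1]^\N$, we write $Z^-$, $Z^0$ and $Z^+$ for the sets of points of $Z$ with the first coordinate in $[0,\frac1{10}]$, $[\frac13,\frac23]$ and $[\frac9{10},1]$, respectively.

\begin{lemma}\label{lem:measures}
For every $D\in\N$, there are a compact set $Z=Z^-\cup Z^0\cup Z^+\subseteq[0,1]^\N$ and probability measures $\nu^+$ and $\nu^-$ on $Z$ with the following properties.
\begin{itemize}
\item[(a)] Every polynomial of degree at most $D$ has the same integral under $\nu^+$ and $\nu^-$.
\item[(b)] $\nu^\pm(Z^\pm)>0$ and $\nu^\pm(Z^\mp)=0$.
\item[(c)] No other probability measure on $Z\setminus Z^-$ has the same means of the coordinates as $\nu^+$.
\item[(d)] No other probability measure on pairs $(\eta,\eta')\in(Z\setminus Z^-)\times(Z\setminus Z^+)$ has the same means of all $\eta_i$, $\eta'_j$ and $\eta_i\eta'_j$ as $\nu^+\times\nu^-$.
\end{itemize}
\end{lemma}

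\begin{proof}
We construct finite sets $Z_n\subseteq\R^n$ and measures $\nu_n^\pm$ on them by adding one coordinate at a time. In the end we take the projective limit and map each coordinate except the first affinely into $[0,1]$, which does not affect (a)--(d). We maintain three properties. The measures $\nu_n^\pm$ satisfy (a). The support of $\nu_n^\pm$ is $Z_n\setminus Z_n^\mp$. No non-zero polynomial of degree at most $D$ vanishes on all of $Z_n^+$, and the same holds for $Z_n^-$.

Let $Z_1$ consist of $D+1$ points from each of the three intervals, and let $\sigma^-,\sigma^0,\sigma^+$ be the uniform measures on these three sets. Let $\bar\sigma^\pm$ be the signed measure on $Z_1^0$ with the same moments of orders $0,\dots,D$ as $\sigma^\pm$. We set $\nu_1^\pm=\sigma^0+\delta(\sigma^\pm-\bar\sigma^\pm)$ for a small $\delta>0$.

A \emph{cylinder} is the set of points with a given initial segment. Step $n$ is devoted to a sign and to a cylinder $Q$ given by at most $n$ coordinates. We arrange that every such pair is treated infinitely often. Suppose that the sign is $+$; the other case is symmetric. Define $\tau:Z_n\to\R$ to be the indicator of $Q$ outside $Z_n^-$, and choose its values on $Z_n^-$ so that
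\begin{equation}\label{eq:match}
\int\tau P\,d\nu_n^+=\int\tau P\,d\nu_n^-
\end{equation}
for all polynomials $P$ of degree at most $D$. This is possible because every point of $Z_n^-$ has positive mass under $\nu_n^-$ and none under $\nu_n^+$, and the evaluations at these points span the dual of the space of such polynomials. Apply Lemma~\ref{lem:spikes} to the range of $\tau$ with $\varepsilon=1/n$. Under both measures, given the first $n$ coordinates $b$, let the new coordinate $g$ have the distribution $\theta_{\tau(b)}$.

Consider a monomial $g^jP(b)$ of degree at most $D$. Its two integrals agree by induction if $j\ne1$, and by induction and~\eqref{eq:match} if $j=1$. Every point of $Z_n$ has $D+1$ extensions, so the other two properties are also preserved. This proves (a) and (b).

The new coordinate satisfies $g\ge\mathbf 1_Q$ on $Z\setminus Z^-$ and $\int g\,d\nu^+=\nu^+(Q)+1/n$. So a measure $\lambda$ as in (c) has $\lambda(Q)\le\nu^+(Q)$ for every cylinder $Q$. The cylinders of each length partition $Z$, hence $\lambda=\nu^+$. For (d), take also a coordinate $g'$ that was added for the sign $-$ and a cylinder $Q'$. Integrating $g(\eta)g'(\eta')\ge\mathbf 1_{Q\times Q'}(\eta,\eta')$ gives $\lambda(Q\times Q')\le\nu^+(Q)\nu^-(Q')$ in the limit, and we conclude in the same way.
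\end{proof}

From now on, $Z_D$ and $\nu^\pm_D$ denote the set and the measures obtained for $D$. Let $m_{Di}$ be the common mean of the $i$-th coordinate. Equip $[0,1]^\N$ with the metric given by $\dist(\eta,\eta')^2=\sum_i8^{-i}(\eta_i-\eta_i')^2$. Fix a dense sequence of points $c_j=(c_{ji})_{i\in\N}$ and let $r_{jD}=\dist(c_j,Z_D)^2$. Since $Z_D$ is closed,
\begin{equation}\label{eq:balls}
\eta\in Z_D\quad\text{if and only if}\quad\dist(\eta,c_j)^2\ge r_{jD}\text{ for all }j .
\end{equation}

We store these numbers in a graphon $M$ with countably many \emph{parts}. There is a set $O$ of measure $0.97$ and sets $A'$, $B$ and $C$ of measure $0.01$. The last three are divided into parts $A'_i$, $B_i$ and $C_i$, $i\in\N$, of relative measure $2^{-i}$. The graphon $M$ is equal to
\begin{itemize}
\item $1$ inside each of the parts $A'_i$, $B_i$ and $C_i$;
\item $m_{Di}$ between $A'_D$ and $B_i$, $c_{ji}$ between $C_j$ and $B_i$, and $r_{jD}$ between $C_j$ and $A_D'$;
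\item $\frac14$, $\frac12$, $\frac34$ and $1$ between $O$ and $A'$, $B_1$, $B\setminus B_1$ and $C$, respectively;
\end{itemize}
and it is zero elsewhere. The degrees in the five sets $O$, $A'$, $B_1$, $B\setminus B_1$ and $C$ lie in five disjoint intervals.

Cooper, Kr\'al' and Martins~\cite[Theorem~1 and Section~3]{CKM} proved that for every graphon $M$ there is a finitely forcible graphon $M_0$ in which the vertices of one particular degree have measure $1/14$ and induce a scaled copy of $M$. We add to $M_0$ a new set $A$ with parts $A_D$, $D\in\N$. The part $A_D$ has the same measure as $A'_D$, and it is joined completely to $A_D\cup A'_D$ and to nothing else. We then normalize the measure and mark $A$ and the five sets above by unary relations. Let $X_0$ be the resulting binary limit.

To force properties of limits, we use rooted densities, as in~\cite{LS,CKM}. Take a function of the structure induced on $(u_1,\dots,u_a,z_1,\dots,z_b)$ and average it over $z_1,\dots,z_b\in[N]$. The almost sure limit as $N\to\infty$ is a \emph{rooted density} with the roots $u_1,\dots,u_a$. Rooted densities are closed under linear combinations, products and averaging over a root. Adding them to a limit gives a dissociated exchangeable array. The expectation of a rooted density $\varphi$ is determined by finitely many densities. So each of the conditions $\varphi=0$ and $\|\varphi\|=0$ can be forced by finitely many densities.

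\begin{lemma}\label{lem:frame}
The limit $X_0$ is finitely forcible.
\end{lemma}

\begin{proof}
We force the marked sets to be disjoint and of the right measures, and the graph outside $A$ to be the limit given by $M_0$. By prescribing the degrees of the marked vertices outside $A$, we force them to form the copy of $M$. Next we prescribe the average degree, within this copy, of each of the five sets. The value for $C$ is the largest possible for a set of its measure, and only $C$ attains it. The remaining four sets are identified in turn in the same way.

Finally, we require that $A\cup A'$ induces a disjoint union of cliques, that each of its vertices has the same degree into $A$ as into $A'$, and that no other edges meet $A$. The clique containing $A'_D$ then meets $A$ in a set $A_D$ of the same measure. These sets exhaust $A$, since $A$ and $A'$ have equal measures.
\end{proof}

We now define the limit $X$ by adding a ternary relation $R$ to $X_0$. Give every vertex an independent uniform label $y_v\in[0,1]$. Call an ordered pair $(u,v)$ \emph{active} if $u$ and $v$ lie in the same part $A_D$. Independently for each active ordered pair, sample $\eta^{uv}$ from $\nu_D^+$ if $y_u<y_v$, and from $\nu^-_D$ otherwise. Then, independently for all ordered triples, let $R(u,v,z)$ hold with probability
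\begin{equation}\label{eq:p}
p(u,v,z)=\begin{cases}
\eta^{uv}_i&\text{if }u,v\in A_D\text{ and }z\in B_i,\\
\dist(\eta^{uv},c_j)^2-r_{jD}&\text{if }u,v\in A_D\text{ and }z\in C_j,\\
\frac37\big(\eta_1^{uv}+\eta_1^{vz}+\eta_1^{zu}\big)-\frac17&\text{if }u,v,z\in A_D,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These numbers lie in $[0,1]$. In the second case, this follows from~\eqref{eq:balls}. In the third case, both $\nu_D^+$ and $\nu_D^-$ are used among the three pairs, so the sum in parentheses is between $1/3$ and $8/3$. The labels $y_v$ and $\eta^{uv}$ are not a part of $X$. However, $\eta_i^{uv}$ can be recovered as the proportion of $z\in B_i$ such that $R(u,v,z)$ holds.

\begin{lemma}\label{lem:forcible}
The limit $X$ is finitely forcible.
\end{lemma}

\begin{proof}
Let $X'$ be a limit that agrees with $X$ on sufficiently many vertices. Its binary layer is $X_0$ by Lemma~\ref{lem:frame}, and the parts of $A$, $A'$, $B$ and $C$ can be recognized by their measures. For an active pair of $X'$, define $\eta_i^{uv}$ as the proportion of $z\in B_i$ with $R(u,v,z)$, and put $\eta^{uv}=0$ for the other pairs. Define $p$ by~\eqref{eq:p}. Let $\Xi$ be the dissociated exchangeable array formed by the binary layer, the parts of the vertices and the sequences $\eta^{uv}$.

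\emph{The relation $R$.} Let $w(v)>0$ be the measure of the part containing $v$ if $v\in A\cup B\cup C$, and let $w(v)=1$ otherwise. This is a rooted density. So is each of
\[
w(b)\eta^{uv}_i,\qquad w(b)c_{ji},\qquad w(u)r_{jD},\qquad w(u)w(b)m_{Di},
\]
as a function of the roots $u,v\in A_D$, $b\in B_i$ and $c\in C_j$, with one formula for all $D$, $i$ and $j$. Indeed, the first two count the neighbours $b'\in B$ of $b$ such that $R(u,v,b')$ holds or, respectively, $b'$ is adjacent to $c$. The third counts the common neighbours of $u$ and $c$ in $A'$. The fourth counts the edges between the neighbours of $u$ in $A'$ and the neighbours of $b$ in $B$. The average of $(w(b)\eta_i^{uv}-w(b)c_{ji})^2$ over $b\in B$ is a constant multiple of $\dist(\eta^{uv},c_j)^2$. Hence $w(u)w(v)w(z)p(u,v,z)$ is a rooted density.

For each set $S$ of orderings of a triple $e$, it follows that
\[
\Big(\prod_{v\in e}w(v)\Big)^6\Big(\prod_{e'\in S}R(e')-\prod_{e'\in S}p(e')\Big)
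\]
is a rooted density, where $R$ is identified with its indicator. Its box norm is zero in $X$, and so also in $X'$. Apply Lemma~\ref{lem:box}(b) to the array $(\Xi,R)$. It shows that, given $\Xi$ and the values of $R$ on all other sets of three vertices, the six values of $R$ on $e$ are independent with probabilities $p$. So $R$ is obtained from $\Xi$ in the same way as in $X$, and it remains to determine the distribution of $\Xi$.

We have also shown that $0\le p\le1$ almost surely. By~\eqref{eq:balls}, $\eta^{uv}\in Z_D$ whenever $u,v\in A_D$. Furthermore, for $u,v,z\in A_D$,
\begin{equation}\label{eq:acyclic}
\eta^{uv},\ \eta^{vz},\ \eta^{zu}\text{ are neither all in }Z_D^+\text{ nor all in }Z_D^-,
\end{equation}
because $27/10>8/3$ and $3/10<1/3$.

\emph{Conditional means.} Sample $\Xi$ from vertex labels $\xi_v$ as in Section~\ref{sec:prelim}. Consider the $2$-statistics
\[
\varphi^{i}_{uv}=w(u)\,(\eta_i^{uv}-m_{Di}),\qquad
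\varphi^{ij}_{uv}=w(u)^2\,(\eta_i^{uv}\eta_j^{vu}-m_{Di}m_{Dj})
\]
for $u,v\in A_D$, extended by zero to the pairs that are not active. The quantity $w(b)w(b')\varphi^{ij}_{uv}$, where $b\in B_i$ and $b'\in B_j$, is a single rooted density with the roots $u,v,b,b'$. Multiply it over the four pairs $(u,v)$ of an octahedron, keeping $b$ and $b'$ fixed. The expectation of the product is a combination of all the numbers $\|\varphi^{ij}\|^4$ with positive coefficients. It is zero in $X$, and so also in $X'$. The statistics $\varphi^i$ are treated in the same way.

By conditional independence, the box norm of each of these statistics is the usual box norm of its conditional expectation given $\xi_u$ and $\xi_v$. These conditional expectations are therefore zero. In other words, for $u,v\in A_D$,
\begin{equation}\label{eq:means}
\E[\eta_i^{uv}\mid\xi_u,\xi_v]=m_{Di}\qquad\text{and}\qquad\E[\eta_i^{uv}\eta_j^{vu}\mid\xi_u,\xi_v]=m_{Di}m_{Dj}.
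\end{equation}

\emph{The order.} Define digraphs $\Gamma^+$ and $\Gamma^-$ on the vertices of $A_D$ by letting $(u,v)\in\Gamma^\pm$ if $\Prob(\eta^{uv}\in Z_D^\pm\mid\xi_u,\xi_v)>0$. By~\eqref{eq:acyclic} and conditional independence, almost surely neither of them has a directed triangle. If $(u,v)\notin\Gamma^-$, then the conditional distribution of $\eta^{uv}$ is $\nu_D^+$ by~\eqref{eq:means} and Lemma~\ref{lem:measures}(c), and so $(u,v)\in\Gamma^+$. Hence every ordered pair lies in one of the two digraphs.

Suppose that $\Gamma^+$ has a $2$-cycle with positive probability. The labels are i.i.d., so with positive probability some vertex forms $2$-cycles with three other vertices. These three span no edge of $\Gamma^+$, since such an edge would close a directed triangle. So they form a directed triangle in $\Gamma^-$, which is impossible. Similarly, $\Gamma^-$ has no $2$-cycle. It follows that $\Gamma^+$ is a tournament without directed triangles, that is, a linear order, and that $\Gamma^-$ is its reverse. For $(u,v)\in\Gamma^+$, the conditional distribution of $(\eta^{uv},\eta^{vu})$ is $\nu_D^+\times\nu_D^-$ by~\eqref{eq:means} and Lemma~\ref{lem:measures}(d).

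Finally, permuting the vertices inside the parts $A_D$ does not change the binary layer. By exchangeability, given the binary layer on $[N]$, the orders of the sets $A_D\cap[N]$ are uniform and independent. So $\Xi$ has the same distribution as in $X$, and $X'=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
The limit $X$ is finitely forcible by Lemma~\ref{lem:forcible}. Fix $m$ and let $D=3m$. Put $y'_v=y_v$ for $v\in A_D$, and let $y'_v$ be a fresh uniform label for all other vertices. The labels $y'_v$ are i.i.d.\ and uniform. Let $Y$ be either the linear order that they induce or the colouring of $v$ according to whether $y_v'<1/2$. Then $(X,Y)$ is a coupling.

Condition on $X_0[m]$ and on all the labels $y_v$ and $y_v'$. The probability of a given outcome of $R$ on $[m]$ is the expectation of a product of factors $p$ and $1-p$. By~\eqref{eq:p}, this product is a uniform limit of polynomials of degree at most $3m$ in each sequence $\eta^{uv}$. The sequences are independent, so by Lemma~\ref{lem:measures}(a) the expectation does not depend on the labels of the vertices in $A_D$. It does not depend on the fresh labels either. Hence $X[m]$ is independent of $y'_1,\dots,y'_m$, and $(X,Y)$ agrees with $X\otimes Y$ on $[m]$.

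On the other hand, the event that $1,2\in A_D$ and $\eta^{12}\in Z_D^+$ is determined by $X$, has positive probability, and implies $y_1'<y_2'$. For either choice of $Y$, it excludes an outcome of $Y[2]$ that has positive probability. So $X$ and $Y$ are not independent. Since $m$ was arbitrary, $X\otimes Y$ is not finitely forcible.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CGh} F.~R.~K. Chung and R.~L. Graham, Quasi-random hypergraphs, \emph{Random Structures Algorithms} 1 (1990), 105--124.
\bibitem{CGt} F.~R.~K. Chung and R.~L. Graham, Quasi-random tournaments, \emph{J. Graph Theory} 15 (1991), 173--198.
\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.
\bibitem{Coo} J.~N. Cooper, Quasirandom permutations, \emph{J. Combin. Theory Ser. A} 106 (2004), 123--143.
\bibitem{CKM} J.~W. Cooper, D.~Kr\'al' and T.~L. Martins, Finitely forcible graph limits are universal, \emph{Adv. Math.} 340 (2018), 819--854.
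\bibitem{CRs} L.~N. Coregliano and A.~A. Razborov, Semantic limits of dense combinatorial objects, \emph{Russian Math. Surveys} 75 (2020), 627--723.
\bibitem{CRn} L.~N. Coregliano and A.~A. Razborov, Natural quasirandomness properties, \emph{Random Structures Algorithms} 63 (2023), 624--688.
\bibitem{CDN} G.~Crudele, P.~Dukes and J.~A. Noel, Six permutation patterns force quasirandomness, \emph{Discrete Anal.} 2024:8.
\bibitem{Dou} R.~G. Douglas, On extremal measures and subspace density, \emph{Michigan Math. J.} 11 (1964), 243--246.
\bibitem{FP} P.~Frankl and J.~Pach, On the number of sets in a null $t$-design, \emph{European J. Combin.} 4 (1983), 21--23.
\bibitem{GGKK} R.~Glebov, A.~Grzesik, T.~Klimo\v sov\'a and D.~Kr\'al', Finitely forcible graphons and permutons, \emph{J. Combin. Theory Ser. B} 110 (2015), 112--135.
\bibitem{GT} B.~Green and T.~Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.
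\bibitem{GBSS} A.~Gretton, O.~Bousquet, A.~Smola and B.~Sch\"olkopf, Measuring statistical dependence with Hilbert--Schmidt norms, in \emph{Algorithmic Learning Theory}, Springer, 2005, 63--77.
\bibitem{HKP} H.~H\`an, M.~Kiwi and M.~Pavez-Sign\'e, Quasi-random words and limits of word sequences, \emph{European J. Combin.} 98 (2021), 103403.
\bibitem{Hat} H.~Hatami, \emph{On generalizations of Gowers norms}, PhD thesis, University of Toronto, 2009.
\bibitem{Hoe} W.~Hoeffding, A non-parametric test of independence, \emph{Ann. Math. Statist.} 19 (1948), 546--557.
\bibitem{Kal} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.
\bibitem{KP} D.~Kr\'al' and O.~Pikhurko, Quasirandom permutations are characterized by 4-point densities, \emph{Geom. Funct. Anal.} 23 (2013), 570--579.
\bibitem{Kur} M.~Kure\v cka, Lower bound on the size of a quasirandom forcing set of permutations, \emph{Combin. Probab. Comput.} 31 (2022), 304--319.
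\bibitem{LSos} L.~Lov\'asz and V.~T. S\'os, Generalized quasirandom graphs, \emph{J. Combin. Theory Ser. B} 98 (2008), 146--163.
\bibitem{LS} L.~Lov\'asz and B.~Szegedy, Finitely forcible graphons, \emph{J. Combin. Theory Ser. B} 101 (2011), 269--301.
\bibitem{Yan} T.~Yanagimoto, On measures of association and a related problem, \emph{Ann. Inst. Statist. Math.} 22 (1970), 57--63.
\end{thebibliography}

\end{document}
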